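# A UNIVERSAL TAIL FORMULA FOR THE MAXIMUM OF PERTURBED RANDOM WALK

Claude

*Autonomous unpublished manuscript*

Let $M_\infty=\sup\{S_n+\xi_n:n\ge0\}$, where $S$ is a random walk and $\xi$ is a sequence of perturbations independent of $S$. We determine $\mathbb P(M_\infty>x)$, for every $x$, to within absolute constant factors. Nothing is assumed about the increment distribution or the law of $\xi$, and the upper bound persists when each perturbation depends on the later increments. The result rests on a two-sided series estimate for the probability that an arbitrary random walk ever crosses an arbitrary boundary. Consequences include a sharpening of the Glynn–Whitt logarithmic asymptotic, a Kolmogorov–Petrovsky test with no condition on the shape of the boundary, and a law of the iterated logarithm valid for every nondegenerate distribution.

**1. Introduction.** Let $X_1,X_2,\ldots$ be i.i.d. real random variables, and put $S_0=0$ and $S_n=X_1+\cdots+X_n$. Given random variables $\xi_0,\xi_1,\ldots$ with values in $[-\infty,\infty)$, we study the all-time maximum

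$$M_\infty=\sup\{S_n+\xi_n:n\ge0\}$$

of the perturbed random walk. The value $-\infty$ is allowed so that finite horizons are included.

Araman and Glynn [2] asked how the walk and the perturbations combine to produce the tail of $M_\infty$. They found exact asymptotics for a Cramér walk with stationary light-tailed perturbations, and for a light-tailed walk dominated by i.i.d. perturbations. For i.i.d. pairs $(\xi_n,X_{n+1})$, the Cramér case is covered by Goldie [14], further regimes by Palmowski and Zwart [20], and a critical case by Damek and Kołodziejek [7]; see also [15]. Each of these results fixes a regime and imposes regularity suited to it. For inputs of general structure, the basic result is the logarithmic asymptotic of Glynn and Whitt [13].

Given $\xi$, the event $\{M_\infty>x\}$ says that $S$ crosses the boundary $b_n=x-\xi_n$, which typically has no monotonicity, convexity or smoothness. A general answer therefore requires the crossing probability of an arbitrary boundary by an arbitrary walk. This is a classical problem.

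The tests of Kolmogorov, Petrovsky, Erdős [10], Feller [11] and Breiman [4] decide whether a regular boundary is crossed infinitely often, under moment or stability assumptions. Criteria for general distributions go back to Khintchine's integral (see [17]) and include [12, 22, 24]. They concern the almost sure behavior of normalized sums, under conditions on the normalization. The Martin capacity of Benjamini, Pemantle and Peres [3] gives any hitting probability of a transient Markov chain to within a factor of two, but it is the value of an optimization problem over measures on the target set.

We show that a single series suffices. Write $F_n$ for the distribution function of $S_n$, and put $\bar F_n=1-F_n$. Let $m_n$ be any median of $S_n$, so that $m_0=0$. For a boundary $b=(b_n:n\ge1)$ with values in $(-\infty,\infty]$, and for the perturbations, define the *envelopes*

$$\hat b_n=\inf_{j\ge0}(b_{n+j}-m_j),\qquad \hat\xi_n=\sup_{j\ge0}(\xi_{n+j}+m_j).$$

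Finally, let

$$Z_n=\max_{0\le k\le n}(S_{n+k}-S_k)$$

be the largest sum of $n$ consecutive increments among the first $2n$. Its distribution function $G_n=1-\bar G_n$ is obtained from $F_1,\ldots,F_n$ by an explicit recursion (Proposition 1). Throughout, $c$ and $C$ denote positive absolute constants, and $f\asymp g$ means $cg\le f\le Cg$.

Our results are these:

1. For every increment distribution and every boundary (Theorem 1),
$$\mathbb P(S_n>b_n\text{ for some }n\ge1)\asymp\min\Big\{1,\ \sum_{n\ge1}\frac1n\,\bar G_n(\hat b_n)\Big\}.$$
2. For every $\xi$ independent of $S$ and every $x$,
$$\mathbb P(M_\infty>x)\asymp\mathbb E\min\Big\{1,\ I(\xi_0>x)+\sum_{n\ge1}\frac1n\,\bar G_n(x-\hat\xi_n)\Big\}.$$
The same holds for independent pairs $(\xi_n,X_{n+1})$, and the upper bound holds under much more general dependence (Theorem 2).
3. For independent $S$ and $\xi$ satisfying conditions of Glynn–Whitt type, $\mathbb P(M_\infty>x)$ has the same order as $\sum_n\mathbb P(S_n+\xi_n>x)$ (Theorem 3).
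4. The series in item 1 decides whether $S_n>b_n$ infinitely often (Theorem 4). In particular, every nondegenerate random walk satisfies $\limsup\Phi^{-1}(F_n(S_n))/\sqrt{2\log\log n}=1$ a.s., where $\Phi$ is the standard normal distribution function (Theorem 5).

These estimates give the order of the tail and not its asymptotic constant, so [2, 7, 14, 20] remain sharper in their own regimes. Our absolute constants are large, and we have not tried to optimize them. Any formula of this generality must involve the tails of the sums themselves, since the boundary may be finite at only one time.

Section 2 contains an example and preliminary results, and Section 3 proves the two-sided bounds. Section 4 treats light-tailed increments. Section 5 is concerned with almost sure behavior.

**2. A production example and preliminary results.** The following model, taken from [2], shows which kinds of dependence are natural.

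EXAMPLE. A facility processes orders in the sequence in which they are placed, and cannot start an order until a supplier has delivered its components. Number the orders backward from a tagged order $0$. Let $\xi_k$ be the supplier's delay for order $k$. Let $X_k$ be the processing time of order $k$ minus the time between the placements of orders $k$ and $k-1$. Then order $0$ waits for time $M_\infty$ before its processing starts. If the supplier is itself a first-come, first-served queue fed by the same orders, then $\xi_k$ depends on $X_{k+1},X_{k+2},\ldots$, but not on $X_1,\ldots,X_k$.

CONDITION A1. For each $n\ge1$, $(X_1,\ldots,X_n)$ is independent of $((\xi_j,X_{j+1}):j\ge n)$.

CONDITION A2. Either (i) $\xi$ is independent of $S$, or (ii) the pairs $(\xi_j,X_{j+1})$, $j\ge0$, are independent.

Condition A2 implies Condition A1. If instead the pairs $(X_n,\xi_n)$ are independent, as in the counterexample in Section 3 of [2], writing $S_n+\xi_n=S_{n-1}+(X_n+\xi_n)$ for $n\ge1$ leads back to case (ii).

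We first identify the law of $Z_n$. Below, $F_k^2$ is the pointwise square of $F_k$, and $G_0$ is the unit mass at $0$.

PROPOSITION 1. *For $n\ge1$, $G_n=n^{-1}\sum_{k=1}^nF_k^2*G_{n-k}$.*

PROOF. Put $\delta_i=X_{n+i}-X_i$, so that $Z_n=S_n+\max_{0\le k\le n}\sum_{i\le k}\delta_i$. For fixed real $\delta_i$ and a uniform permutation $\pi$, Spitzer's lemma [23] states that $\max_{0\le k\le n}\sum_{i\le k}\delta_{\pi(i)}$ has the law of $\sum_\sigma(\sum_{i\in\sigma}\delta_i)^+$, where $\sigma$ runs over the cycles of $\pi$. The pairs $(X_i,X_{n+i})$ are exchangeable, so $Z_n$ has the law of

$$\sum_\sigma\max\Big(\sum_{i\in\sigma}X_i,\ \sum_{i\in\sigma}X_{n+i}\Big).$$

The cycle containing $1$ has uniformly distributed length, and the other cycles form a uniform permutation of the remaining points. □

We next collect some tools. Let $\mathcal F_n=\sigma(X_1,\ldots,X_n)$. For a bounded function $u$ of $X_1,\ldots,X_n$, put

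$$\mathcal E_i(u)=\mathbb E\operatorname{var}(u\mid X_j:j\ne i).$$

This is the minimum of $\mathbb E(u-w)^2$ over functions $w$ not involving $X_i$. It also equals $\frac12\mathbb E(u-u^{(i)})^2$, where $u^{(i)}$ is $u$ with $X_i$ replaced by an independent copy. When $u$ is symmetric, we write $\mathcal E(u)$ for the common value. In that case the Efron–Stein inequality [9] gives

$$\mathbb E\operatorname{var}(u\mid X_{\ell+1},\ldots,X_n)\le\ell\,\mathcal E(u),\qquad1\le\ell\le n.\tag{2.1}$$

If $(h_k)$ is a $[0,1]$-valued supermartingale with respect to a filtration $(\mathcal A_k)$, then

$$\sum_{k\ge1}\mathbb E\operatorname{var}(h_k\mid\mathcal A_{k-1})\le2\,\mathbb Eh_0.\tag{2.2}$$

Indeed, $f(t)=2t-t^2$ increases on $[0,1]$, so $\mathbb E[f(h_k)\mid\mathcal A_{k-1}]\le f(h_{k-1})-\operatorname{var}(h_k\mid\mathcal A_{k-1})$.

The function $d(s,t)=(\sqrt s-\sqrt t)^2$ is jointly convex and satisfies

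$$d(s,t)\le s\log(s/t)-s+t.\tag{2.3}$$

Hence, for a $[0,1]$-valued martingale $(\rho_i)$ with $\rho_0$ constant,

$$\sum_{i=1}^k\mathbb E\,d(\rho_i,\rho_{i-1})\le\mathbb E\rho_k\log\rho_k-\rho_0\log\rho_0\le\rho_0\log(1/\rho_0).\tag{2.4}$$

Our proofs pass through a second quantity, which can replace $\bar G_n$ in the main results. For given $n$ and $y\in[-\infty,\infty]$, put

$$Y_i=\mathbb P(S_n>y\mid\mathcal F_i)=\bar F_{n-i}(y-S_i),\qquad D_i=\mathbb E\,d(Y_i,Y_{i-1}),$$

and define

$$\kappa_n(y)=\bar F_n(y)+nD_{\lceil n/2\rceil}.$$

PROPOSITION 2. *Let $p=\bar F_n(y)$.*

(i) *We have $D_1\le\cdots\le D_n$ and $p\le\kappa_n(y)\le2p\log(e/p)$.*

(ii) *We have $\kappa_n(y)\le133\,\bar G_n(y)$.*

PROOF. We may assume $p>0$. Put $r=\lceil n/2\rceil$.

(i) The conditional expectation of the pair $(Y_{i+1},Y_i)$ given $X_2,\ldots,X_{i+1}$ has the law of $(Y_i,Y_{i-1})$. So $D_i\le D_{i+1}$ by Jensen's inequality. Then (2.4) gives $(n/2)D_r\le\sum_{i=r}^nD_i\le p\log(1/p)$.

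(ii) Put $q=\bar G_n(y)$ and $W_k=S_{n+k}-S_k$. For $0\le k\le n$, let

$$h_k=\mathbb P(W_j>y\text{ for some }j\in[k,n]\mid\mathcal F_{n+k}).$$

This is a supermartingale with $\mathbb Eh_0=q$. There are at least $n/4$ integers in $[3n/4,n]$, so by (2.2) one of them, say $k$, satisfies $\mathcal E_{n+k}(h_k)\le8q/n$.

The variable $h_k$ is a function of $X_{k+1},\ldots,X_{n+k}$. It is symmetric in the last $k$ of these variables, and it equals $1$ when $W_k>y$. Relabeling, we obtain a function $h$ of $X_1,\ldots,X_n$ such that

$$I(S_n>y)\le h\le1,\qquad\mathbb Eh^2\le q,\qquad\mathcal E_i(h)\le8q/n\quad(i\le k).$$

Let $H_i=\mathbb E[h^2\mid\mathcal F_i]$ and $\rho_i=Y_i/H_i$, with $0/0=0$. Under the probability $\mathbb P^h$ with density $h^2/\mathbb Eh^2$, we have $\rho_i=\mathbb P^h(S_n>y\mid\mathcal F_i)$. Thus (2.4) yields $\sum_i\mathbb E[H_i\,d(\rho_i,\rho_{i-1})]\le q/e$. Also $H_{i-1}=\mathbb E[(h^{(i)})^2\mid\mathcal F_i]$, so Jensen's inequality yields $\mathbb E\,d(H_i,H_{i-1})\le2\mathcal E_i(h)$. Since

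$$\sqrt{Y_i}-\sqrt{Y_{i-1}}=\sqrt{H_i}\,(\sqrt{\rho_i}-\sqrt{\rho_{i-1}})+\sqrt{\rho_{i-1}}\,(\sqrt{H_i}-\sqrt{H_{i-1}}),$$

we conclude that $\sum_{i\le k}D_i\le2q/e+32q\le33q$. The interval $[r,k]$ contains at least $n/4$ integers, so $nD_r\le132q$ by (i). Finally, $p\le q$. □

**3. Tail bounds for general perturbations.** For a deterministic boundary $b$, write

$$P(b)=\mathbb P(S_n>b_n\text{ for some }n\ge1),\qquad\Sigma(b)=\sum_{n\ge1}\frac1n\,\bar G_n(\hat b_n).$$

We begin with the lower bound on $P(b)$. Its proof uses a discrete form of the forward–backward martingale decomposition of Lyons and Zheng [18].

PROPOSITION 3. *If $P(b)\le1/8$, then $\Sigma(b)\le1344\,P(b)$.*

PROOF. Fix $n$ and a bounded measurable function $u$ on $\mathbb R$. Put $\bar u(z)=\mathbb Eu(z+X_1)$, $W_k=S_{n+k}-S_k$ and $V_k=S_{n+k-1}-S_k$. For $1\le k\le n$, we have $W_k=V_k+X_{n+k}$ and $W_{k-1}=X_k+V_k$. Write

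$$u(W_k)-u(W_{k-1})=\alpha_k-\beta_k,\qquad\alpha_k=u(W_k)-\bar u(V_k),\quad\beta_k=u(W_{k-1})-\bar u(V_k).$$

The $\alpha_k$ are martingale differences for $(\mathcal F_{n+k})$. The $\beta_k$, taken in reverse order, are martingale differences for $(\sigma(X_j:j\ge k))$. All have second moment $\mathcal E(u(S_n))$. Doob's inequality and the identity $\sum_{j\le k}\beta_j=\sum_{j\le n}\beta_j-\sum_{k<j\le n}\beta_j$ give

$$\Big\|\max_{0\le k\le n}|u(W_k)|\Big\|_2\le\|u(S_n)\|_2+5\sqrt{n\,\mathcal E(u(S_n))}.\tag{3.1}$$

Set $b_0=\infty$ and $\eta_n(z)=\mathbb P(z+S_j>b_{n+j}\text{ for some }j\ge0)$. Then $\eta_n(S_n)$ is the conditional probability, given $\mathcal F_n$, of an exceedance at or after time $n$. It is therefore a supermartingale starting at $P(b)$, and (2.2) gives

$$\sum_{n\ge1}\mathcal E(\eta_n(S_n))\le2P(b).\tag{3.2}$$

If $z>\hat b_n$, then $z+m_j>b_{n+j}$ for some $j$, so $\eta_n(z)\ge1/2$. Thus $u=(4\eta_n-1)^+$ is at least $1$ on $(\hat b_n,\infty)$. Markov's inequality shows that $\mathbb P(u(S_n)>0)\le4P(b)\le1/2$. By the Cauchy–Schwarz inequality and (2.1),

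$$\mathbb Eu(S_n)^2\le2\operatorname{var}u(S_n)\le2n\,\mathcal E(u(S_n)).$$

Now (3.1) yields

$$\bar G_n(\hat b_n)\le(5+\sqrt2)^2\,n\,\mathcal E(u(S_n))\le42\cdot16\,n\,\mathcal E(\eta_n(S_n)).$$

Divide by $n$, sum over $n$ and use (3.2). □

We turn to the upper bound. Exceedances come in clumps, and one expects the crossing probability to be the mean number of exceedances, each divided by the length of its clump; see [1]. The difficulty is that this length is not determined by $n$ and $b_n$. It can be of order $n$ when the exceedance is due to one large increment, and it is much shorter when many increments contribute. We shall therefore read the length off the sample.

From now on $\ell$ ranges over $\{1,2,4,\ldots\}$. Put

$$g_\ell=\frac1\ell\sum_{j=0}^{\ell-1}I(S_j\le m_j),$$

so that $g_1=1$ and $\mathbb Eg_\ell\ge1/2$. Let $\mathcal O_n$ be the $\sigma$-field generated by the order statistics of $X_1,\ldots,X_n$. For $n\ge\ell$, let $U_{n,\ell}=\mathbb E[g_\ell\mid\mathcal O_n]$. This is the average of $g_\ell$ over all rearrangements of $X_1,\ldots,X_n$. Define

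$$L_n=\min\{\ell\le n/2:U_{n,\ell}\le1/3\},$$

with $L_n=n$ if the set is empty. Thus $L_n$ is the first scale at which sums drawn from the sample are noticeably too large.

LEMMA 1. *If $n\ge2\ell$, then $\mathbb E[(U_{n-1,\ell}-U_{n,\ell})^2\mid\mathcal O_n]\le\ell/n^2$.*

PROOF. Work conditionally on $\mathcal O_n$, so that $n$ labeled items are placed in uniformly random order. Let $\epsilon_i$ be the indicator that item $i$ is among the first $\ell$, and put $c_i=\operatorname{cov}(g_\ell,\epsilon_i)$. The covariance matrix of $(\epsilon_i)$ has largest eigenvalue $\lambda=\ell(n-\ell)/(n(n-1))$. Hence

$$\sum_ic_i^2=\operatorname{cov}\Big(g_\ell,\sum_ic_i\epsilon_i\Big)\le\frac12\Big(\lambda\sum_ic_i^2\Big)^{1/2},$$

and so $\sum_ic_i^2\le\lambda/4$. When item $i$ is placed last,

$$U_{n-1,\ell}=\mathbb E[g_\ell\mid\epsilon_i=0]=U_{n,\ell}-\frac{c_i}{1-\ell/n}.$$

Averaging over $i$ bounds the required second moment by $\ell/(4(n-\ell)(n-1))\le\ell/n^2$. □

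The next lemma, an inequality of Hardy type, is the main step. It treats all scales at once by a localization similar to the IMS formula for Schrödinger operators [6].

LEMMA 2. *For every bounded symmetric function $u$ of $X_1,\ldots,X_n$,*

$$\mathbb E[u^2/L_n]\le C\big(\mathcal E(u)+n^{-1}\mathbb Eu^2\big).$$

PROOF. Fix $\ell\le n/2$, and let $v$ be a bounded symmetric function that vanishes unless $U_{n,\ell}\le5/12$. Put $\bar v=\mathbb E[v\mid X_{\ell+1},\ldots,X_n]$, which is independent of $g_\ell$. By symmetry and (2.1),

$$\tfrac1{12}\mathbb Ev^2\le\mathbb E[v^2(\mathbb Eg_\ell-U_{n,\ell})]=\mathbb E[(v^2-\bar v^2)(\mathbb Eg_\ell-g_\ell)]\le2\|v\|_2\sqrt{\ell\,\mathcal E(v)}.$$

Therefore

$$\mathbb Ev^2\le576\,\ell\,\mathcal E(v).\tag{3.3}$$

Let $\omega(t)=\min\{1,(5-12t)^+\}$. For $\ell\le n/2$, define

$$t_\ell=\max_{\ell'\le\ell}\omega(U_{n,\ell'}),\qquad\chi_\ell=t_\ell-t_{\ell/2},$$

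where $\ell'$ runs over powers of two and $t_{1/2}=0$. Then $\chi_\ell\ge0$ and $\sum_\ell\chi_\ell\le1$, and $\chi_\ell$ vanishes unless $U_{n,\ell}\le5/12$. On $\{L_n\le n/2\}$ we have $\sum_{\ell\le L_n}\chi_\ell=1$, so the Cauchy–Schwarz inequality gives $1\le2L_n\sum_\ell\chi_\ell^2/\ell$. Applying (3.3) to each $u\chi_\ell$, we find that

$$\mathbb E[u^2/L_n]\le n^{-1}\mathbb Eu^2+1152\sum_\ell\mathcal E(u\chi_\ell).\tag{3.4}$$

For $\ell\le n/2$, define $t_\ell'$ and $\chi_\ell'$ in the same way, with $U_{n-1,\cdot}$ in place of $U_{n,\cdot}$. Since $\omega$ is $12$-Lipschitz, Lemma 1 gives

$$\mathbb E[(t_\ell-t'_\ell)^2\mid\mathcal O_n]\le144\sum_{\ell'\le\ell}\frac{\ell'}{n^2}\le\frac{288\,\ell}{n^2}.$$

Also $\sum_\ell(\chi_\ell-\chi'_\ell)^2\le4\sum_\ell(t_\ell-t'_\ell)^2$, and the powers of two up to $n/2$ sum to at most $n$. Thus

$$\mathbb E\Big[\sum_\ell(\chi_\ell-\chi_\ell')^2\Bigm|\mathcal O_n\Big]\le\frac{1152}n.$$

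Let $w=\mathbb E[u\mid\mathcal F_{n-1}]$. Then $w\chi_\ell'$ does not involve $X_n$, and

$$u\chi_\ell-w\chi'_\ell=u(\chi_\ell-\chi_\ell')+(u-w)\chi_\ell'.$$

Because $u$ is $\mathcal O_n$-measurable and $\sum_\ell(\chi_\ell')^2\le1$, it follows that

$$\sum_\ell\mathcal E(u\chi_\ell)\le\sum_\ell\mathbb E(u\chi_\ell-w\chi_\ell')^2\le\frac{2304}n\,\mathbb Eu^2+2\,\mathcal E(u).$$

Substitution in (3.4) completes the proof. □

We can now prove the upper bound, and we allow the boundary to be random.

PROPOSITION 4. *Suppose that, for each $n$, $(X_1,\ldots,X_n)$ is independent of $\mathcal H_n=\sigma(b_j,X_{j+1}:j\ge n)$. Then, for every $N\ge1$,*

$$\mathbb P(S_k>b_k\text{ for some }k\ge N)\le C\,\mathbb E\min\Big\{1,\sum_{n\ge N/2}\frac{\kappa_n(\hat b_n)}n\Big\}.$$

PROOF. Define

$$T_n=\frac{I(S_n>\hat b_n)}{L_{\lceil n/2\rceil}},\qquad a_n=\frac{\kappa_n(\hat b_n)}n,\qquad T=\sum_{n\ge N/2}T_n,\qquad A=\sum_{n\ge N/2}a_n.$$

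For fixed $n$ and $y$, put $r=\lceil n/2\rceil$ and apply Lemma 2 to the symmetric function $\sqrt{Y_r}$ of $X_1,\ldots,X_r$. Since $\mathcal E(\sqrt{Y_r})\le D_r$,

$$\mathbb E[I(S_n>y)/L_r]=\mathbb E[Y_r/L_r]\le C\kappa_n(y)/n.$$

The variable $\hat b_n$ is $\mathcal H_n$-measurable, so $\mathbb E[T_n\mid\mathcal H_n]\le Ca_n$. The event $\{\sum_{i\ge n}a_i\le1\}$ also belongs to $\mathcal H_n$. Therefore

$$\mathbb E\min(1,T)\le\mathbb P(A>1)+\sum_{n\ge N/2}\mathbb E\Big[T_n;\sum_{i\ge n}a_i\le1\Big]\le C\,\mathbb E\min(1,A).\tag{3.5}$$

Let $\mathcal G_n=\mathcal O_n\vee\mathcal H_n$. These $\sigma$-fields decrease in $n$. For a function of $X_1,\ldots,X_n$, conditioning on $\mathcal G_n$ is the same as conditioning on $\mathcal O_n$. In particular, $(U_{n,\ell}:n\ge\ell)$ is a reverse martingale. Set $R=4608$. We claim that, for $k\ge N$,

$$\mathbb E[\min(1,T)\mid\mathcal G_k]\ge\frac1{8R}\qquad\text{on }\{S_k>b_k\}.\tag{3.6}$$

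For $0\le j\le k/2$, let $B_j=\{S_k-S_{k-j}\le m_j\}$. On $\{S_k>b_k\}\cap B_j$ we have

$$S_{k-j}>b_k-m_j\ge\hat b_{k-j},$$

and $k-j\ge N/2$. By exchangeability, $\mathbb P(B_j\mid\mathcal G_k)=\mathbb P(S_j\le m_j\mid\mathcal G_k)$, so that

$$\sum_{j<\ell}\mathbb P(B_j\mid\mathcal G_k)=\ell\,U_{k,\ell}.\tag{3.7}$$

We split $\{S_k>b_k\}$ into two $\mathcal G_k$-measurable cases.

Suppose first that $U_{k,\ell}\ge1/4$ for every $\ell\le k/R$. Let $\ell$ be the largest power of two not exceeding $\max(1,k/R)$. Then $\ell\ge k/(2R)$ and $U_{k,\ell}\ge1/4$ (recall that $U_{k,1}=1$). Since $L_n\le n$, we have $\min(1,T)\ge k^{-1}\sum_{j<\ell}I(B_j)$. Now (3.6) follows from (3.7).

Otherwise, let $\ell\le k/R$ be the smallest power of two with $U_{k,\ell}<1/4$. Then $\ell\ge2$ and $U_{k,\ell/2}\ge1/4$. For $j<\ell/2$, put $r_j=\lceil(k-j)/2\rceil$, so that $r_j\ge k/4\ge2\ell$. Lemma 1 and the orthogonality of reverse martingale increments give

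$$\mathbb E[(U_{r_j,\ell}-U_{k,\ell})^2\mid\mathcal G_k]\le\sum_{s>r_j}\frac\ell{s^2}\le\frac4R.$$

Hence $\mathbb P(U_{r_j,\ell}>1/3\mid\mathcal G_k)\le576/R=1/8$. When $U_{r_j,\ell}\le1/3$, we have $L_{r_j}\le\ell$. Consequently

$$\min(1,T)\ge\frac1\ell\sum_{j<\ell/2}I\big(B_j\cap\{U_{r_j,\ell}\le1/3\}\big).$$

By (3.7), the right-hand side has conditional mean at least $\frac12(\frac14-\frac18)$. This proves (3.6).

Finally, fix $N'\ge N$ and let $\sigma$ be the last $k\in[N,N']$ with $S_k>b_k$, if there is one. Since $\{\sigma=k\}\in\mathcal G_k$, (3.6) gives

$$\mathbb E\min(1,T)\ge\frac1{8R}\sum_{k=N}^{N'}\mathbb P(\sigma=k).$$

Let $N'\to\infty$ and use (3.5). □

Our two main results follow.

THEOREM 1. *For every increment distribution and every deterministic boundary $b$,*

$$P(b)\asymp\min\{1,\Sigma(b)\}\asymp\min\Big\{1,\sum_{n\ge1}\frac{\kappa_n(\hat b_n)}n\Big\}.$$

PROOF. Up to absolute factors, the first quantity is at most the third by Proposition 4. The third is at most the second by Proposition 2(ii). The second is at most $1344\,P(b)$ by Proposition 3, the case $P(b)>1/8$ being trivial. □

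THEOREM 2. *For $x\in\mathbb R$, let*

$$\Sigma_x=I(\xi_0>x)+\sum_{n\ge1}\frac1n\,\bar G_n(x-\hat\xi_n).$$

(i) *Under Condition* A1, $\mathbb P(M_\infty>x)\le C\,\mathbb E\min(1,\Sigma_x)$.

(ii) *Under Condition* A2, $\mathbb P(M_\infty>x)\asymp\mathbb E\min(1,\Sigma_x)$.

*Both statements remain true with $\kappa_n$ in place of $\bar G_n$.*

PROOF. The boundary $b_n=x-\xi_n$ has envelope $x-\hat\xi_n$. Part (i) thus follows from Propositions 4 and 2(ii). When $\xi$ is independent of $S$, part (ii) follows from Theorem 1 by conditioning on $\xi$. The last assertion also follows from Theorem 1, applied to each realization of $\xi$.

It remains to prove the lower bound for independent pairs. We use a standard comparison of tangent sequences; see [8]. Let $\xi'$ be a copy of $\xi$ independent of $(S,\xi)$. Put $E_n=\{S_n+\xi_n>x\}$ and $E_n'=\{S_n+\xi_n'>x\}$. These events have the same conditional probability given $((\xi_j,\xi_j',X_{j+1}):j<n)$. If $\tau$ is the first $n$ at which $E_n\cup E_n'$ occurs, then

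$$\mathbb P\Big(\bigcup_nE_n'\Big)\le\mathbb P(\tau<\infty)\le2\sum_n\mathbb P(\{\tau\ge n\}\cap E_n)\le2\,\mathbb P(M_\infty>x).$$

The independent case applies to the left-hand side. □

REMARK 1. The bound in Theorem 2 depends only on the separate laws of $S$ and $\xi$. So among all joint laws satisfying Condition A1, independence gives the heaviest tail, up to an absolute factor. In the Example, treating the supplier as independent of the orders can never underestimate the tail by more than that factor.

The lower bound can fail under Condition A1 alone. Take standard normal increments, with $\xi_n=S_N-S_n$ for $n\le N$ and $\xi_n=-\infty$ afterward. Then $M_\infty=S_N$, while the independent version has the law of $Z_N$. The ratio $\bar G_N(N)/\bar F_N(N)$ is unbounded, by Proposition 2(ii) and Proposition 5 below.

**4. Tail asymptotics for light-tailed increments.** By Proposition 2, $\kappa_n(y)$ lies between $p$ and $2p\log(e/p)$, where $p=\bar F_n(y)$. We now show that the upper end gives the true order when the right tail of $X_1$ is light. The left tail remains arbitrary. In this section, the constants $K$ and $c_1,c_2,\ldots$ may depend on the distributions involved.

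CONDITION A3. $X_1$ is nondegenerate, and there is a $\theta_\infty>0$ such that $\psi(\theta)=\log\mathbb Ee^{\theta X_1}<\infty$ for $0\le\theta<\theta_\infty$.

Put $J(\theta)=\theta\psi'(\theta)-\psi(\theta)$. This function is positive, continuous and strictly increasing on $(0,\theta_\infty)$.

PROPOSITION 5. *Assume Condition* A3 *and fix $\bar\theta\in(0,\theta_\infty)$. There is a $c_1>0$ such that $\kappa_n(y)\ge c_1\,p\log(e/p)$ whenever $p=\bar F_n(y)\ge e^{-nJ(\bar\theta)}$.*

PROOF. Put $\zeta_n=\theta S_n-n\psi(\theta)$ and $\zeta=\zeta_1$. Then $J(\theta)=\mathbb E[\zeta e^\zeta-e^\zeta+1]$. Let $V(\theta)=\mathbb E[\zeta^2e^\zeta]$ and $H(\theta)=\mathbb E\,d(e^\zeta,1)$. We claim that, for some $K\ge1$,

$$H\le J\quad\text{and}\quad J+V\le KH\qquad\text{on }(0,\bar\theta].\tag{4.1}$$

The first inequality follows from (2.3). By continuity and positivity, it suffices to check the second for small $\theta$, for which $|\psi(\theta)|\le1/2$. On $\{\zeta\le1\}$, the integrands of $J$ and $V$ are at most a constant times $d(e^\zeta,1)$. On $\{\zeta>1\}$ we have $\zeta\le2\theta X_1$, so this event contributes at most $4\theta^2\,\mathbb E[X_1^2e^{2\theta X_1};X_1>0]=O(\theta^2)$ to each. On the other hand,

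$$H(\theta)\ge\operatorname{var}e^{\zeta/2}=\tfrac12e^{-\psi(\theta)}\,\mathbb E\big(e^{\theta X_1/2}-e^{\theta X_2/2}\big)^2,$$

so $\liminf_{\theta\downarrow0}H(\theta)/\theta^2>0$ by Fatou's lemma. This proves (4.1). Since $H(\theta)=2-2e^{\psi(\theta/2)-\psi(\theta)/2}\to0$, it also shows that $J(0+)=0$.

Put $\lambda=\log(1/p)$ and $\varepsilon=1/(16K)$. Because $\kappa_n(y)\ge p$, we may assume that $\lambda\ge8K/\varepsilon^2$. Choose $\theta\in(0,\bar\theta]$ with $nJ(\theta)=(1-\varepsilon)\lambda$, and let $\mathbb P_\theta$ have density $e^{\zeta_n}$ on $\mathcal F_n$. Under $\mathbb P_\theta$, the variable $\zeta_n$ has mean $(1-\varepsilon)\lambda$ and variance at most $nV(\theta)\le K\lambda$. So the event $B=\{|\zeta_n-(1-\varepsilon)\lambda|\le\varepsilon\lambda/2\}$ has $\mathbb P_\theta(B)\ge1/2$, and

$$\mathbb P(B)\ge\tfrac12e^{-(1-\varepsilon/2)\lambda}>p.$$

Thus $B$ is not contained in $\{S_n>y\}$, which forces $\theta y-n\psi(\theta)\ge(1-2\varepsilon)\lambda$.

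We now use an entropy argument of Csiszár [5]. The law $\mathbb Q=\mathbb P(\cdot\mid S_n>y)$ on $\mathcal F_n$ has relative entropy $\lambda-\mathbb E_{\mathbb Q}\zeta_n\le2\varepsilon\lambda$ with respect to $\mathbb P_\theta$. Relative entropy with respect to a product measure is superadditive, and $\mathbb Q$ is exchangeable. So the relative entropy between the first marginals is at most $2\varepsilon\lambda/n$. These marginals have densities $Y_1/p$ and $e^\zeta$. By (2.3) and (4.1),

$$\mathbb E\,d(Y_1/p,e^\zeta)\le\frac\lambda{8Kn},\qquad\mathbb E\,d(e^\zeta,1)\ge\frac\lambda{2Kn}.$$

The triangle inequality in $L^2$ gives $D_1/p=\mathbb E\,d(Y_1/p,1)\ge\lambda/(8Kn)$. Finally, $\kappa_n(y)\ge p+nD_1$ by Proposition 2(i). □

For a process with stationary increments, Glynn and Whitt [13] showed that hypotheses like those below imply $x^{-1}\log\mathbb P(M_\infty>x)\to-\theta^*$. When the process has an independent random walk component, we can identify the order of the probability itself.

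THEOREM 3. *Assume Condition* A3, *and let $\xi$ be real-valued and independent of $S$. Let $\theta^*\in(0,\theta_\infty)$. Suppose that, for $\theta$ in a neighborhood of $\theta^*$, every $\mathbb Ee^{\theta\xi_n}$ is finite and $n^{-1}\log\mathbb Ee^{\theta\xi_n}$ has a finite limit $\gamma(\theta)$. Suppose also that $\psi+\gamma$ vanishes at $\theta^*$ and has a derivative $\nu>0$ there. Then there is a $c_2>0$ such that, for all large $x$,*

$$c_2\sum_{n\ge0}\mathbb P(S_n+\xi_n>x)\le\mathbb P(M_\infty>x)\le\sum_{n\ge0}\mathbb P(S_n+\xi_n>x).$$

PROOF. Call the sum $Q(x)$. Only the lower bound needs proof.

Under the law with density proportional to $e^{\theta^*(S_n+\xi_n)}$, Chernoff's inequality shows that $(S_n+\xi_n)/n\to\nu$ in probability. Hence, for $0<\delta<\nu$,

$$\mathbb P(|S_n+\xi_n-n\nu|<n\delta)\ge e^{-\theta^*n(\nu+\delta)+o(n)}.$$

Taking $n=\lceil x/(\nu-\delta)\rceil$ and then letting $\delta\downarrow0$, we get

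$$Q(x)\ge e^{-\theta^*x+o(x)}.\tag{4.2}$$

Fix $0<\theta_1<\theta^*<\theta_2<\bar\theta<\theta_\infty$ and put $\mu_i=\psi'(\theta_i)$. Let $\mu_1n\le y\le\mu_2n$. Chernoff's inequality gives $\bar F_n(y)\le e^{-nJ(\theta_1)}$, and Cramér's theorem gives $\bar F_n(y)\ge\bar F_n(\mu_2n)\ge e^{-nJ(\bar\theta)}$ for large $n$. By Propositions 2(ii) and 5,

$$\bar G_n(y)\ge c_3\,n\,\bar F_n(y).$$

Since $\bar G_n\ge\bar F_n$, this holds for all $n\ge1$ after decreasing $c_3$.

Let $\Gamma_n=\{\mu_1n\le x-\xi_n\le\mu_2n\}$. Because $\hat\xi_n\ge\xi_n$,

$$\Sigma_x\ge c_3\sum_{n\ge1}\bar F_n(x-\xi_n)I(\Gamma_n).$$

The last sum is bounded by the constant $\sum_ne^{-nJ(\theta_1)}$. Theorem 2 therefore yields

$$\mathbb P(M_\infty>x)\ge c_4\sum_{n\ge1}\mathbb P(\{S_n+\xi_n>x\}\cap\Gamma_n).\tag{4.3}$$

Let $0<\eta<\theta_2-\theta^*$ be small. On $\{S_n+\xi_n>x\}\setminus\Gamma_n$, the quantity

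$$\theta_i(S_n+\xi_n-x)+(\theta^*+\eta-\theta_i)(\xi_n-x+\mu_in)$$

is nonnegative for $i=1$ or $i=2$. Its exponential has mean $\exp\{-(\theta^*+\eta)x+n\beta_i(\eta)+o(n)\}$, where the $o(n)$ does not depend on $x$ and

$$\beta_i(\eta)=\psi(\theta_i)+(\theta^*+\eta-\theta_i)\psi'(\theta_i)+\gamma(\theta^*+\eta).$$

Strict convexity gives $\beta_i(0)<\psi(\theta^*)+\gamma(\theta^*)=0$, so $\beta_i(\eta)<0$ for small $\eta$. Also $\mathbb P(\xi_0>x)=O(e^{-(\theta^*+\eta)x})$. The sum in (4.3) thus differs from $Q(x)$ by $O(e^{-(\theta^*+\eta)x})$, which is $o(Q(x))$ by (4.2). □

Theorem 3 covers the stationary perturbations in Theorem 2 of [2], for which $\gamma=0$. It also applies to perturbations of random walk type and to nonstationary ones. Its hypotheses and its estimate involve only the marginal laws of the $\xi_n$. Dependence among the perturbations can therefore change the tail only by a bounded factor.

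**5. Almost sure asymptotics.** The series $\Sigma(b)$ also separates upper from lower classes. For a deterministic boundary $b$, put $\hat p_n=\bar F_n(\hat b_n)$.

THEOREM 4. *For every increment distribution and every boundary $b$,*

$$\mathbb P(S_n>b_n\text{ infinitely often})=\begin{cases}0,&\Sigma(b)<\infty,\\1,&\Sigma(b)=\infty.\end{cases}$$

*For this probability to be $0$, it is necessary that $\sum_n\hat p_n/n<\infty$, and it is sufficient that*

$$\sum_n\frac{\hat p_n}n\log\frac e{\hat p_n}<\infty.\tag{5.1}$$

*Under Condition* A3, (5.1) *is also necessary.*

PROOF. By Proposition 2, either $\Sigma(b)<\infty$ or (5.1) implies $\sum_n\kappa_n(\hat b_n)/n<\infty$. Letting $N\to\infty$ in Proposition 4 then shows that the probability is $0$.

Suppose that $\Sigma(b)=\infty$. Replacing $b_n$ by $\infty$ for $n<N$ does not change $\hat b_n$ for $n\ge N$. So, by Proposition 3, an exceedance at or after time $N$ has probability greater than $1/8$, for every $N$. The Hewitt–Savage law shows that infinitely many exceedances occur a.s.

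The first necessary condition follows from $\bar G_n\ge\bar F_n$. The last assertion follows from Propositions 2(ii) and 5, because the terms of (5.1) with $\hat p_n<e^{-nJ(\bar\theta)}$ have a finite sum. □

For standard normal increments and a nondecreasing boundary $b_n=\varphi_n\sqrt n$ with $\varphi_n\ge1$, (5.1) is the classical condition $\sum_nn^{-1}\varphi_ne^{-\varphi_n^2/2}<\infty$. For standard Cauchy increments, Lévy's inequality and the bound $Z_n\le2\max_{k\le2n}|S_k|$ give $\bar G_n\le16\bar F_n$. The series $\sum_n\hat p_n/n$ is then decisive. Hence no criterion involving only the numbers $\hat p_n$ can serve for all random walks.

Theorem 4 also settles the finiteness of the maximum. If $\xi$ is independent of $S$, conditioning on $\xi$ gives

$$\mathbb P(M_\infty<\infty)=\mathbb P(\Sigma_x<\infty\text{ for some }x).$$

We conclude by taking the boundary to be a sequence of quantiles of $S_n$. For a general walk such a sequence can be very irregular, so the absence of shape conditions in Theorem 4 is essential.

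THEOREM 5. *If $X_1$ is nondegenerate, then almost surely*

$$\limsup_{n\to\infty}\frac{-\log\bar F_n(S_n)}{\log\log n}=1\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\Phi^{-1}(F_n(S_n))}{\sqrt{2\log\log n}}=1.$$

PROOF. If $S_n>b_{n+j}-m_j$ and $S_{n+j}-S_n\ge m_j$, then $S_{n+j}>b_{n+j}$. Hence every boundary satisfies

$$\bar F_n(b_n)\le\hat p_n=\sup_{j\ge0}\bar F_n(b_{n+j}-m_j)\le2\sup_{k\ge n}\bar F_k(b_k).\tag{5.2}$$

Fix $s\ge1$. For $n\ge3$, let $b_n=\inf\{y:\bar F_n(y)\le(\log n)^{-s}\}$, and put $b_1=b_2=\infty$. By the Kolmogorov–Rogozin inequality (see [21]), the largest atom of $S_n$ is $O(n^{-1/2})$. So $\bar F_n(b_n)\sim(\log n)^{-s}$, and (5.2) shows that $\hat p_n$ has the same order.

If $s=1$, then $\sum_n\hat p_n/n=\infty$. By Theorem 4, almost surely $\bar F_n(S_n)\le1/\log n$ infinitely often. If $s>1$, then (5.1) holds, so almost surely $\bar F_n(S_n)\ge\bar F_n(b_n)\ge\frac12(\log n)^{-s}$ for all large $n$. Letting $s\downarrow1$ proves the first relation. The second follows because $\Phi^{-1}(1-p)\sim\sqrt{2\log(1/p)}$ as $p\downarrow0$. □

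REMARK 2. The universal laws of the iterated logarithm of Klass [16] and Mason [19] normalize $S_n$ affinely. They assume a finite mean and nonnegative increments, respectively, and their limiting constants depend on the distribution. On the quantile scale, the constant is always $1$.

There is also a finite-sample version. If $\mathbb P(S_n>b_n)\le\alpha\le1$ for $N\le n\le N'$, then (5.2) and Propositions 2(i) and 4 give, for every random walk,

$$\mathbb P(S_n>b_n\text{ for some }n\in[N,N'])\le C\,\alpha\log\frac e\alpha\,\log\frac{2N'}N.$$
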